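\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tX}{{\widetilde{X}}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{{\overline{\partial}}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{The Algebra of Forms of a Blow-up}
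\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the bigraded bidifferential algebra of smooth forms on the blow-up of an arbitrary complex manifold along a closed submanifold, up to pluripotential quasi-isomorphism. The classical presentation of the cohomology ring holds on the level of forms once a Green form of the centre has been adjoined. For an $m$-dimensional centre in a compact $n$-fold, the Green form can be dispensed with if $n\geq 2m+2$, and we give counterexamples whenever $m+2\leq n\leq 2m+1$.
\end{abstract}

\section{Introduction}

Let $X$ be a complex manifold of dimension $n$, let $i:Z\to X$ be the inclusion of a closed complex submanifold of pure dimension $m$ and codimension $r\geq 2$, and let $\tX$ be the blow-up of $X$ along $Z$. For compact $X$, Stelzig \cite{St21} computed the double complex of smooth complex-valued forms on $\tX$. Up to summands without cohomology,
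\begin{equation}\label{additive}
\cA_\tX\simeq\cA_X\oplus\bigoplus_{k=1}^{r-1}\cA_Z[k].
\end{equation}
This settles all cohomology groups at once, but it disregards the wedge product. With the product, and up to weak equivalence, $\cA_\tX$ is the pluripotential homotopy type of $\tX$ \cite{PHT}. It contains the real and the Dolbeault homotopy type as well as the Aeppli-Bott-Chern (ABC) Massey products. In cohomology the product is classical. The $k$-th summand is $H(Z)t^k$, where $-t$ is the class of the exceptional divisor, and
\begin{equation}\label{classical}
qt^r+qc_1t^{r-1}+\dots+qc_{r-1}t+i_*q=0\qquad\text{for }q\in H(Z),
\end{equation}
where the $c_k$ are the Chern classes of the normal bundle. For forms this rule has no immediate meaning, since $i_*q$ is a current.

In this article we show that it is nevertheless the correct rule. From a Green form of $Z$ we build an algebra $R$, weakly equivalent to $\cA_X$, together with an extension $\rho:R\to\cA_Z$ of the restriction map and a representative $\delta\in R$ of the class of $Z$ which annihilates $\ker\rho$. Our main result, Theorem \ref{main}, is a weak equivalence of algebras
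\[
\cA_\tX\;\simeq\;\frac{R[t]}{(t\cdot\ker\rho,\;t^r+c_1t^{r-1}+\dots+c_{r-1}t+\delta)}\;=\;R\oplus\bigoplus_{k=1}^{r-1}\cA_Zt^k .
\]
There is no compactness, K\"ahler, connectivity or dimension hypothesis. Forgetting the product gives back \eqref{additive}.

One would like to do without the Green form, and to use only the homotopy type of the map $\cA_X\to\cA_Z$, the Chern classes, and integration over $X$ and $Z$. For compact $X$ we decide in which dimensions this is possible. It is always possible if $n\geq 2m+2$ (Theorem \ref{stable}), and for every other pair $(n,m)$ it fails already for a product of projective spaces (Theorem \ref{sharp}). As an application, we obtain strong formality for several classes of blow-ups (Corollary \ref{formal}).

In topology one would cut $X$ along a tubular neighbourhood of $Z$, but in general there is no holomorphic one. Our substitute is the algebra of forms of moderate growth on $X\setminus Z$, with its quotient $S$ by the forms that decay along $Z$. Both $\cA_X$ and $\cA_\tX$ are weakly equivalent to fibre products over $S$, and the theorem reduces to an explicit transgression formula.

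Additive blow-up formulas for non-K\"ahler manifolds were proved in \cite{RYY,YY,ASTT,St21}. Meng \cite{MengLH,Meng} removed compactness and allowed twisted coefficients and supports, and Liu and Rao \cite{LR} recently gave versions in the derived category of sheaves. For products in Bott-Chern cohomology see \cite[App. A]{WYY}. The presentation displayed above is modelled on Keel's for Chow rings \cite[App., Thm. 1]{Keel}, which requires the restriction map to be surjective. On forms this is automatic.

The closest multiplicative result on the level of cochains is due to Lambrechts and Stanley \cite{LS}. They compute the rational homotopy type of a blow-up when $H^1(X)\to H^1(Z)$ is injective and, in our notation, $n\geq 2m+2$. They also point out that some dimension restriction is needed in topology. The use of a cochain-level Gysin map, and its characterization by duality in Section \ref{sec:small}, are their ideas. Green forms go back to \cite{BC,GS}, and Dolbeault complexes with logarithmic growth to \cite{HP,Bu}. Placini, Stelzig and Zoller \cite{PSZ} discovered that blow-ups create ABC-Massey products which measure cross ratios, and Mart\'in-Merch\'an and Stelzig \cite{MMS} relate such products to holomorphic linking numbers. The examples in Section \ref{sec:large} rest on the same phenomenon.

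\section{Preliminaries}

A \textbf{double complex} is a $\Z^2$-graded complex vector space $V$ with anticommuting differentials $\del,\delbar$ of bidegrees $(1,0)$ and $(0,1)$, and with an antilinear involution that exchanges $V^{p,q}$ with $V^{q,p}$ and $\del$ with $\delbar$. We do not assume boundedness. An \textbf{algebra} is a unital graded-commutative algebra in double complexes. Modules, ideals and maps are compatible with all of this structure. We write $V[k]^{p,q}=V^{p-k,q-k}$ and $dd^c=\frac{\sqrt{-1}}{2\pi}\del\delbar$. An element is closed if $\del$ and $\delbar$ kill it.

A map is a \textbf{weak equivalence} if it induces isomorphisms on
\[
H_{BC}=\frac{\ker\del\cap\ker\delbar}{\im\del\delbar}\qquad\text{and}\qquad H_A=\frac{\ker\del\delbar}{\im\del+\im\delbar}.
\]
The symbol $\simeq$ stands for a chain of weak equivalences. For $D\in\{\del,\delbar,d\}$, let $H_D^k(V)$ be the cohomology of $D$ at $\bigoplus_{p+q=k}V^{p,q}$. These three functors have long exact sequences and K\"unneth formulas, and they commute with filtered colimits. Statements about $H_D$ refer to all three of them.

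For a symbol $x$ of given bidegree, the \textbf{square} $\square_x$ has basis $x,\del x,\delbar x,dd^cx$. We put $\Sigma_x=\square_x/\C\,dd^cx$. If $x$ has total degree $k$, then $H_D(\Sigma_x)$ is one-dimensional and lies in degree $k+1$, and $H_\delbar(\Sigma_x)$ is spanned by $\del x$. We write $\square$ for the square whose top corner has bidegree $(0,0)$, so that $V\subseteq\square\otimes V$. We need the following part of the structure theory of double complexes \cite{Str,PHT}.

\begin{lem}\label{structure}
\begin{enumerate}
\item[(i)] Every double complex splits as $V=V_{sq}\oplus V_{min}$, where $V_{sq}$ is a sum of squares and $V_{min}=\bigoplus_kV_k$, with $V_k$ a subcomplex concentrated in total degrees $k$ and $k+1$. If $H^k_D(V)=H_D^{k+1}(V)=0$, then $V_k=0$.
\item[(ii)] A map is a weak equivalence if and only if it induces isomorphisms on $H_D$. For bounded complexes it suffices to check $H_\delbar$.
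\end{enumerate}
\end{lem}

\begin{proof}
Sums of squares are the free modules over the exterior algebra on $\del,\delbar$. They are therefore projective and injective, and by averaging this stays true with real structures. A real bigraded complement of $\ker\del\delbar$ generates a sum of squares $V_{sq}$, and $\del\delbar=0$ on a complementary subcomplex $V_{min}$. Let $B=\del V_{min}+\delbar V_{min}$, let $T$ be a real bigraded complement of $B$ in $V_{min}$, and put $V_k=T^k\oplus B^{k+1}$. Under the hypothesis of (i), the maps $\del,\delbar,d:T^k\to B^{k+1}$ are bijective. As the first two are injective, $dv$ has at least two nonzero components whenever $v\neq0$. So $B^{k+1}$ has no nonzero element of pure bidegree, and $V_k=0$.

The space $H_{BC}(V_{min})$ consists of the closed elements, and $H_A(V_{min})=V_{min}/B$. A weak equivalence $V\to W$ thus induces a map $V_{min}\to W_{min}$ that is injective and surjective, and hence induces isomorphisms on $H_D$. Conversely, if $V\to W$ induces isomorphisms on $H_D$, then $\square\otimes V$ and the cokernel of the injection $V\to W\oplus(\square\otimes V)$ are sums of squares by (i). So the injection splits and the map is a weak equivalence. The last claim follows from conjugation and the Fr\"olicher spectral sequence.
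\end{proof}

For bounded complexes, weak equivalences are thus the $E_1$-isomorphisms of \cite{St21}. We call $V$ \textbf{acyclic} if $V=V_{sq}$. This is equivalent to $H_D(V)=0$, and also to $H_A(V)=0$.

Given an algebra $A$ and a conjugation-stable set of symbols, let $A\langle x,y,\dots\rangle=A\otimes\Sym(\square_x\oplus\square_y\oplus\dots)$. Single symbols of bidegree $(p,p)$ are taken to be real. A map of $A$-algebras out of $A\langle x,y,\dots\rangle$ is given by choosing images of the symbols, subject only to bidegree and conjugation. The inclusion of $A$ is a weak equivalence, and hence so is every retraction onto $A$.

\begin{lem}\label{roof}
A chain of weak equivalences between algebras $A$ and $B$ can be replaced by a chain $A\leftarrow\Lambda\to B$ which induces the same identifications in cohomology. The same holds for chains of weak equivalences between maps of algebras.
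\end{lem}

\begin{proof}
It suffices to treat $A\to C\leftarrow B$ in a functorial way. Let $x$ have bidegree $(0,0)$ and put $\Lambda=A\times_CC\langle x\rangle\times_CB$, using the retractions $x\mapsto0$ and $x\mapsto1$. These agree in cohomology, and the exact sequence $0\to\Lambda\to A\oplus C\langle x\rangle\oplus B\to C\oplus C\to0$ shows that both projections are weak equivalences.
\end{proof}

We fix the following notation for the blow-up and its exceptional divisor:
\[
\begin{tikzcd}
E\ar[r,"j"]\ar[d,"\pi_E"']&\tX\ar[d,"\pi"]\\
Z\ar[r,"i"]&X.
\end{tikzcd}
\]
We regard $\pi^*$ and $\pi_E^*$ as inclusions. Choose a hermitian metric on $\Oh(E)$ and let $u=\log\|s_E\|^2$, where $s_E$ is the canonical section. Writing $[\omega]$ for the current of a locally integrable form $\omega$, the Poincar\'e-Lelong formula reads $dd^c[u]=\delta_E+\widetilde\xi$ with $\widetilde\xi$ smooth. The form $\xi=j^*\widetilde\xi$ represents $c_1(\Oh_E(1))$. We use three known facts, none of which needs compactness.
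\begin{enumerate}
\item[(A)] The map $\bigoplus_{k=0}^{r-1}\cA_Z[k]\to\cA_E$, $(a_k)\mapsto\sum a_k\xi^k$, is a weak equivalence (\cite[\S3]{St21}, \cite{MengLH}).
\item[(B)] Pullback induces isomorphisms $\Omega^p_X\cong\pi_*\Omega^p_\tX$ and $\Omega_Z^p\cong\pi_{E*}\Omega^p_E$, and $R^k\pi_*\Omega^p_\tX\cong i_*R^k\pi_{E*}\Omega_E^p$ for $k\geq1$ (\cite[Prop. 3.3]{GN}, \cite[\S5]{St21}).
\item[(C)] If closed real forms $c_k\in\cA_Z^{k,k}$ represent the Chern classes of the normal bundle in $H_{BC}$, then $\xi^r+c_1\xi^{r-1}+\dots+c_r$ is $dd^c$-exact \cite{BC}.
\end{enumerate}

\section{Gysin systems}

We first isolate the structure that is needed to write down \eqref{classical}.

\begin{definition}
A \textbf{Gysin system} $\cG=(R,Q,\rho,\gamma,c_1,\dots,c_r)$ consists of a map of algebras $\rho:R\to Q$, closed real elements $c_k\in Q^{k,k}$, and a map of $R$-modules $\gamma:Q[r]\to R$ such that $\rho\gamma(q)=c_rq$.
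\end{definition}

A map of Gysin systems is a pair of algebra maps compatible with $\rho$, $\gamma$ and the $c_k$. It is a weak equivalence if both components are. Put $P(t)=t^r+c_1t^{r-1}+\dots+c_r$, where $t$ is a closed real variable of bidegree $(1,1)$, and form $R\times_QQ[t]=R\oplus tQ[t]$ using $t\mapsto0$. By the axioms, the pairs $(\gamma(f(0)),fP)$ lie in this algebra and form an ideal.

\begin{definition}
The \textbf{blow-up} of $\cG$ is the $R$-algebra
\[
\Bl(\cG)=\big(R\times_QQ[t]\big)\big/\big\{(\gamma(f(0)),fP)\mid f\in Q[t]\big\}.
\]
\end{definition}

Division by the monic polynomial $P$ gives a decomposition of double complexes
\begin{equation}\label{sum}
\Bl(\cG)=R\oplus Qt\oplus\dots\oplus Qt^{r-1},
\end{equation}
and the product is given by \eqref{classical} with $\gamma$ in place of $i_*$. In particular, $\Bl$ preserves weak equivalences. If $\rho$ is surjective, then $R\times_QQ[t]=R[t]/(t\cdot\ker\rho)$, and so
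\begin{equation}\label{keel}
\Bl(\cG)=R[t]\big/\big(t\cdot\ker\rho,\;t^r+c_1t^{r-1}+\dots+c_{r-1}t+\gamma(1)\big).
\end{equation}

If $\gamma$ is injective and $K\subseteq Q$ is an acyclic ideal, then $\gamma(K)\subseteq R$ is an acyclic ideal. The algebras $R/\gamma(K)$ and $Q/K$ then form a Gysin system $\cG/K$, and $\cG\to\cG/K$ is a weak equivalence.

\begin{lem}\label{adjust}
Let $\cG$ be a Gysin system and let $c_k'\in Q^{k,k}$ be closed real elements with the same Bott-Chern classes as the $c_k$. There is a Gysin system $\cG'=(R',Q,\rho',\gamma',c_1',\dots,c_r')$ with $\rho'$ surjective, and there are weak equivalences $\cG\leftarrow\cG^+\to\cG'$ of Gysin systems under the map $\rho:R\to Q$. In particular, $\Bl(\cG)\simeq\Bl(\cG')$ as $R$-algebras.
\end{lem}

\begin{proof}
Write $c_k'=c_k-dd^ca_k$ with $a_k$ real. Let $Q^+=Q\langle x,y\rangle$, with $x$ of bidegree $(r-1,r-1)$ and $y$ of bidegree $(0,0)$. Define retractions onto $Q$ by $e_0(x)=e_0(y)=0$ and $e_1(x)=a_r$, $e_1(y)=1$. Put
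\[
c_k^+=c_k-dd^c(ya_k)\quad(k<r),\qquad c_r^+=c_r-dd^cx.
\]
Let $R^+=R\times_{Q,e_0}Q^+$, let $\rho^+$ be the second projection, and put $\gamma^+(q)=(\gamma e_0(q),c_r^+q)$. This is a Gysin system $\cG^+$. It receives $R$ by $a\mapsto(a,\rho(a))$, and the first projection and $e_0$ give a weak equivalence to $\cG$. Since $c_r^+$ is not a zero divisor, $\gamma^+$ is injective. Take $\cG'=\cG^+/\ker e_1$. The map $\rho'$ sends $(0,yq)$ to $q$, so it is surjective.
\end{proof}

\section{Green forms}

Choose local coordinates $(z,w)\in\C^r\times\C^m$ on $X$ with $Z=\{z=0\}$.

\begin{definition}
A smooth function $f$ on the complement of $Z$ is \textbf{moderate} if $|z|^\varepsilon Lf$ is bounded near each point of $Z$, for all $\varepsilon>0$ and all (possibly empty) products $L$ of the vector fields $|z|\,\del/\del z_k$, $\del/\del w_l$ and their conjugates. A form is moderate if its coefficients with respect to $dz_k/|z|$, $dw_l$ and their conjugates are moderate. It is \textbf{negligible} if it is locally $|z|$ times a moderate form.
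\end{definition}

Consider the chart of $\tX$ with coordinates $s=z_1$ and $w'=(z_2/z_1,\dots,z_r/z_1,w)$. The frame above differs from $ds/s,dw'$ by an invertible matrix whose entries are smooth functions of $s/|s|$ and $w'$, and $|z|/|s|$ is a smooth positive function of $w'$. Hence a form is moderate exactly if its coefficients in $ds/s,dw'$ and their conjugates, and all their derivatives by $s\,\del/\del s$, $\del/\del w'$ and their conjugates, are locally $O(|s|^{-\varepsilon})$ for all $\varepsilon>0$. It is negligible exactly if it is $s$ times a moderate form.

This description shows that the definition is independent of coordinates. It also shows that the moderate forms on $X\setminus Z$ are an algebra $M$ which contains $\cA_\tX$ and $u$, and that the negligible forms are an ideal $N$. Put $S=M/N$. A smooth form on $\tX$ is negligible if and only if its pullback to $E$ vanishes, so
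\[
\cA_Z\subseteq\cA_E\subseteq S.
\]
For an algebra, or a double complex, $Q$ with a map to $S$, we set
\[
F(Q)=M\times_SQ.
\]
The exact sequence $0\to N\to F(Q)\to Q\to0$ shows that $F$ preserves weak equivalences over $S$.

\begin{prop}\label{gluing}
\begin{enumerate}
\item[(i)] The inclusions $\cA_X\to F(\cA_Z)=\cA_X+N$ and $\cA_\tX\to F(\cA_E)=\cA_\tX+N$ are weak equivalences.
\item[(ii)] The map $a\mapsto a\,\del u$ induces isomorphisms $H_\delbar^{p-1,q}(\cA_E)\cong H_\delbar^{p,q}(S/\cA_E)$.
\end{enumerate}
\end{prop}

\begin{proof}
All these spaces are global sections of fine sheaves. We claim that on $\tX$ the sheaves of moderate $(p,\bullet)$-forms resolve $\Omega^p_\tX(\log E)$. Since the frame $ds/s,dw'$ is holomorphic, we may take $p=0$. A moderate holomorphic function extends across $E$. For exactness in positive degrees, the usual induction in the Dolbeault-Grothendieck lemma applies, provided that each of the vector fields $\bar s\,\del/\del\bar s$ and $\del/\del\bar w'_l$ has a local right inverse on moderate functions which commutes with the other ones.

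For $\del/\del\bar w_l'$, cut off in $w_l'$ and convolve with $1/(\pi w_l')$. This preserves all the estimates. For $\bar s\,\del/\del\bar s$, let $\chi(s)$ be a cutoff function equal to $1$ near $0$. The Cauchy transform of $\chi f/\bar s$ is
\[
\frac1\pi\int_\C(\chi f)(s\zeta,w')\,\frac{d\mathrm{vol}(\zeta)}{\bar\zeta(1-\zeta)}.
\]
The vector fields $s\,\del/\del s$, $\del/\del w'$ and their conjugates pass through the integral and act on $\chi f$. Since $|\zeta|^{-1-\varepsilon}|1-\zeta|^{-1}$ is integrable on $\C$ for $0<\varepsilon<1$, the result is moderate. This proves the claim.

Multiplying by $s$, we see that the negligible $(p,\bullet)$-forms resolve
\[
\cK_E^p=\Omega^p_\tX(\log E)(-E)=\ker(\Omega^p_\tX\to\Omega^p_E).
\]
The smooth forms in $\ker j^*$ resolve the same sheaf, so $\ker j^*\to N$ is a weak equivalence. By (B) and the surjectivity of $\Omega_X^p\to\Omega_Z^p$, we have $\pi_*\cK_E^p=\ker(\Omega^p_X\to\Omega^p_Z)$ and $R^k\pi_*\cK_E^p=0$ for $k>0$. So $\ker i^*\to\ker j^*$ is a weak equivalence too, and the five lemma gives (i).

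The sheaves underlying $(S/\cA_E)^{p,\bullet}$ resolve $\Omega^p_\tX(\log E)/\Omega^p_\tX=\Omega_E^{p-1}\wedge ds/s$. As $\del u-ds/s$ is smooth, (ii) follows.
\end{proof}

\begin{lem}\label{currents}
Let $\omega\in M$ have total degree $k$. If $k<2r$ or $\omega\in N$, then $\omega$ is locally integrable on $X$. If $k<2r-1$ or $\omega\in N$, then $d[\omega]=[d\omega]$ on $X$.
\end{lem}

\begin{proof}
The euclidean coefficients of $\omega$ are $O(|z|^{-\min(k,2r)-\varepsilon})$, with one more factor $|z|$ if $\omega\in N$. This gives the first claim. For the second, let $\chi$ vanish near $0$ and equal $1$ on $[1,\infty)$, and put $\chi_\eta=\chi(|z|/\eta)$. The coefficients of $d\chi_\eta$ in the frame $dz_k/|z|,d\bar z_k/|z|$ are bounded independently of $\eta$. By the same estimate and dominated convergence, $d\chi_\eta\wedge\omega\to0$ in $L^1_{loc}$ as $\eta\to0$.
\end{proof}

\begin{definition}
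A \textbf{Green form} of $Z$ is a real form $g\in M^{r-1,r-1}$ such that the current $\tau=dd^c[g]+\delta_Z$ on $X$ is smooth.
\end{definition}

Fix closed real forms $c_1,\dots,c_{r-1}$ on $Z$ which represent the Chern classes of the normal bundle in $H_{BC}$, and put $\Delta=\xi^{r-1}+c_1\xi^{r-2}+\dots+c_{r-1}$.

\begin{prop}\label{green}
\begin{enumerate}
\item[(i)] There is a Green form $g_0$ whose image in $S$ is $\beta_0-u\Delta$, with $\beta_0\in\cA_E$ real.
\item[(ii)] Every Green form $g$ satisfies $g=g_0+a+\del b+\delbar\,\bar b$ in $S$, for some real $a\in\cA_Z$ and some $b\in S^{r-2,r-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
By (C) there is a real $\beta_0\in\cA_E^{r-1,r-1}$ with $dd^c\beta_0-\xi\Delta\in\cA_Z$. Extend $\beta_0$ and $\Delta$ to real forms $\widetilde\beta,\widetilde\Delta$ of the same type on $\tX$, and let $g'=\widetilde\beta-u\widetilde\Delta$. The image of $dd^cg'$ in $S$ lies in $\cA_Z$, so $dd^cg'$ is a closed element of $\cA_X+N$. By Proposition \ref{gluing}(i), $dd^cg'=\tau+dd^c\nu$ with real $\tau\in\cA_X$ and $\nu\in N$. On $\tX$ we have $dd^c[g']=[dd^cg']-\delta_E\wedge\widetilde\Delta$, and $\pi_*(\delta_E\wedge\widetilde\Delta)=\delta_Z$ because $\Delta$ has integral $1$ on the fibres of $\pi_E$. By Lemma \ref{currents}, $g_0=g'-\nu$ is a Green form.

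For (ii), consider $0\to\cA_E/\cA_Z\to S/\cA_Z\to S/\cA_E\to0$. By (A) and Proposition \ref{gluing}(ii), the connecting map in Dolbeault cohomology is, up to nonzero constants,
\[
H_\delbar(\cA_E)\,\del u\longrightarrow H_\delbar(\cA_E)/H_\delbar(\cA_Z),\qquad a\,\del u\longmapsto a\xi.
\]
By (A) and (C), it is surjective with kernel $H_\delbar(\cA_Z)\Delta\,\del u$. This kernel is therefore $H_\delbar(S/\cA_Z)$. Since $\del g_0\equiv-\Delta\,\del u$ modulo $\cA_E$, the $\cA_Z$-linear map
\[
\cA_Z\otimes\Sigma_x\longrightarrow S/\cA_Z,\qquad x\longmapsto g_0,
\]
is a weak equivalence. The group $H_A^{r-1,r-1}$ of its source consists of the elements $fx$ with $f$ locally constant. A Green form $g$ is $dd^c$-closed in $S/\cA_Z$. After taking real parts and lifting to $M$, we thus obtain
\[
g=fg_0+a+\del b+\delbar\,\bar b+\nu,
\]
where $f,a\in\cA_X$ are real, $f$ is locally constant near $Z$, $b\in M^{r-2,r-1}$ and $\nu\in N$. Apply $dd^c$ to the associated currents near $Z$. By Lemma \ref{currents}, $(f-1)\delta_Z$ is a locally integrable form, so $f=1$ on $Z$.
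\end{proof}

\section{Blow-ups}

Let $g$ be any Green form, $\tau=dd^c[g]+\delta_Z$ and $c_r=i^*\tau$. Let $Q^+=\cA_Z\langle x\rangle$, with $x$ of bidegree $(r-1,r-1)$, and map it to $S$ by $x\mapsto g$. The closed element
\[
\delta=c_r-dd^cx
\]
maps to zero in $S$. Hence the projection $F(Q^+)\to Q^+$, the map $q\mapsto(0,\delta q)$ and the elements $c_1,\dots,c_{r-1},\delta$ form a Gysin system $\cG^+$. The element $\delta$ is not a zero divisor, and the kernel $K$ of the retraction $x\mapsto0$ is acyclic. We define
\[
\cG_g=\cG^+/K=(R,\cA_Z,\rho,\gamma,c_1,\dots,c_r),\qquad R=F(Q^+/\delta K).
\]
Informally, $R$ arises from $\cA_X+N$ by adjoining the element $\widehat g=(g,x)$. It satisfies $dd^c\widehat g=\tau-\gamma(1)$, and its restriction to $Z$ is declared to be zero. The construction takes place on $X$ and does not refer to $\tX$.

\begin{thm}\label{main}
Let $X$ be a complex manifold, $Z\subseteq X$ a closed submanifold of pure codimension $r\geq2$, and $g$ a Green form of $Z$.
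\begin{enumerate}
\item[(i)] The map $\cA_X\to R$ is a weak equivalence, its composite with $\rho$ is $i^*$, and $\gamma$ induces the pushforward $i_*$ on $H_D$, $H_{BC}$ and $H_A$.
\item[(ii)] There is a chain of weak equivalences of $\cA_X$-algebras
\[
\cA_\tX\simeq\Bl(\cG_g)=R[t]\big/\big(t\cdot\ker\rho,\;t^r+c_1t^{r-1}+\dots+c_{r-1}t+\gamma(1)\big).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) The inclusion $\cA_Z\to Q^+/\delta K$ is a weak equivalence, so the first claim follows from Proposition \ref{gluing}(i). The second is clear. The subcomplex $V=\cA_Z\oplus(\cA_Z\otimes\square_x)$ of $Q^+$ meets $\delta K$ trivially. So $F(V)$ is a subcomplex of $R$. It contains $\cA_X$ and $\gamma(\cA_Z)$, and $\cA_X\to F(V)$ is a weak equivalence.

The $\cA_Z$-module $V$ has the basis $1,x,\del x,\delbar x,\delta$. Write $v_\delta$ for the last coefficient of $v\in V$. By Lemma \ref{currents}, we may define an $\cA_X$-linear map from $F(V)$ to the currents on $X$ by
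\[
\Psi(\omega,v)=[\omega]+i_*v_\delta.
\]
The $\cA_X$-module $F(V)$ is generated by $N$ and $1,\widehat g,\del\widehat g,\delbar\widehat g,\gamma(1)$. On these generators $\Psi$ commutes with the differentials, by Lemma \ref{currents} and the equation $dd^c[g]=\tau-\delta_Z$. So $\Psi$ is a map of double complexes. On $\cA_X$ it is the inclusion of forms into currents, which is a weak equivalence, and $\Psi\gamma=i_*$. This proves (i).

(ii) The presentation of $\Bl(\cG_g)$ is \eqref{keel}. Let $P(t)=t^r+c_1t^{r-1}+\dots+c_r$. The polynomial belonging to $\cG^+$ is $P(t)-dd^cx$. Map
\[
B=Q^+[t]\big/\big(P(t)-dd^cx\big)
\]
to $S$ by $t\mapsto0$. Since $F(Q^+)\times_{Q^+}Q^+[t]=F(Q^+[t])$, the definition of the blow-up gives $\Bl(\cG^+)=F(B)$. We have to compare $B$ with $\cA_E$ by maps which commute strictly with the maps to $S$.

By Proposition \ref{green}, there are a real $\beta\in\cA_E$ and an element $b\in S$ with
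\begin{equation}\label{asymptotics}
g=\beta-u\Delta+\del b+\delbar\,\bar b\quad\text{in }S.
\end{equation}
Applying $dd^c$ and using $\cA_E\subseteq S$, we get $dd^c\beta=\xi\Delta+c_r=P(\xi)$ in $\cA_E$. Let $C=\cA_E\langle y,v,\bar v\rangle$, with $y$ of bidegree $(0,0)$ and $v$ of bidegree $(r-2,r-1)$, and map it to $S$ by $y\mapsto u$, $v\mapsto b$. In $C$, put
\[
\theta=\xi-dd^cy,\qquad\Phi=\frac{P(\xi)-P(\theta)}{\xi-\theta}.
\]
The quotient is meant as a polynomial in $\xi$, $\theta$ and the $c_k$. Both elements are closed and real, and their images in $S$ are $0$ and $\Delta$. Define a map of $\cA_Z$-algebras $\varphi:Q^+[t]\to C$ by
\[
\varphi(t)=\theta,\qquad\varphi(x)=\beta-y\Phi+\del v+\delbar\,\bar v.
\]
We have $dd^c\varphi(x)=P(\xi)-(\xi-\theta)\Phi=P(\theta)$, so $\varphi$ descends to $B$. By \eqref{asymptotics}, it commutes with the maps to $S$. Now consider
\[
\bigoplus_{k=0}^{r-1}\cA_Zt^k\longrightarrow\bigoplus_{k=0}^{r-1}Q^+t^k=B\overset{\varphi}{\longrightarrow}C\longrightarrow\cA_E,
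\]
where the last map sends $y$ and $v$ to zero. The two outer maps are weak equivalences, and the composite is the map in (A). So $\varphi$ is a weak equivalence. Together with Proposition \ref{gluing}(i), this gives the required chain
\[
\Bl(\cG_g)\longleftarrow\Bl(\cG^+)=F(B)\overset{F(\varphi)}{\longrightarrow}F(C)\longleftarrow F(\cA_E)\longleftarrow\cA_\tX.\qedhere
\]
\end{proof}

\begin{rem}(The exceptional divisor)
The chain lies over $\cA_Z[t]/(P)\leftarrow B\to C\leftarrow\cA_E$. So it also identifies $j^*$ with the projection $\Bl(\cG_g)\to\cA_Z[t]/(P)$. The image $(0,\theta)$ of $t$ in $F(C)$ differs from $(\widetilde\xi,\xi)$ by $dd^c(u,y)$, so $t$ represents the class of $-E$. Thus \eqref{classical} describes the product in de Rham, Dolbeault and Bott-Chern cohomology, and the module structure of Aeppli cohomology.
\end{rem}

\begin{rem}(Choices)
Up to weak equivalence, $\cG_g$ does not depend on $g$. Indeed, a second Green form equals $g+a+\del b+\delbar\,\bar b$ in $S$. The two systems $\cG^+$ map to the one built in the same way from $\cA_Z\langle x,v,\bar v\rangle$, by $x\mapsto x$ and by $x\mapsto x+a+\del v+\delbar\,\bar v$. By \eqref{sum}, any Gysin system weakly equivalent to $\cG_g$ computes $\cA_\tX$.
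\end{rem}

\section{Centres of small dimension}\label{sec:small}

From now on, $X$ is compact and connected. We call a Gysin system $(R,Q,\rho,\gamma,c_1,\dots,c_r)$ \textbf{adapted} to $(X,Z)$ if $\rho$ is connected to $i^*:\cA_X\to\cA_Z$ by a chain of weak equivalences of maps, under which the $c_k$ correspond to the Chern classes of the normal bundle in $H_{BC}$, and $\gamma:H_A^{m,m}(Q)\to H_A^{n,n}(R)$ corresponds to $i_*$. The last condition just says $\int_X\gamma(q)=\int_Zq$.

\begin{thm}\label{stable}
Assume $n\geq2m+2$. Then $\cA_\tX\simeq\Bl(\cG)$ for every Gysin system $\cG$ adapted to $(X,Z)$. If the given chain consists of a single map from $\rho$ to $i^*$, this is an equivalence of $R$-algebras.

In particular, the weak equivalence class of the algebra $\cA_\tX$ depends only on that of the map $i^*$, together with the Chern classes and the functionals $\int_X$ and $\int_Z$ on Aeppli cohomology.
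\end{thm}

We need two algebraic lemmas. Call a double complex \textbf{nonnegative} if $H_D^k=0$ for $k<0$. Call an algebra \textbf{connected} if in addition $H^0_D=\C$, as is the case for $\cA_X$. By $\Hom_\Lambda$ we mean the double complex of $\Lambda$-linear maps of all bidegrees, not necessarily compatible with differentials or conjugation.

\begin{lem}\label{resolution}
Let $\Lambda$ be a connected algebra and $Q$ a nonnegative $\Lambda$-module. There is a surjective weak equivalence of modules $\epsilon:U\to Q$ such that $\Hom_\Lambda(U,-)$ is exact and preserves weak equivalences, and $U\otimes_\Lambda-$ preserves nonnegativity.
\end{lem}

\begin{proof}
Start with $U_0=\Lambda\otimes Q\to Q$. Given $U_k\to Q$ with kernel $K_k$, embed $K_k$ in an acyclic complex $J_k$. Let $U_{k+1}$ be the pushout of $U_k\leftarrow\Lambda\otimes K_k\to\Lambda\otimes J_k$, and send $J_k$ to zero in $Q$. The map $K_k\to K_{k+1}$ factors through $J_k$, so $U=\bigcup U_k\to Q$ has acyclic kernel.

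Each $U_k/U_{k-1}$ has the form $\Lambda\otimes W_k$ for a double complex $W_k$. So $U$ is free as a graded module, and $\Hom_\Lambda(U,-)$ is exact. If $V$ is acyclic, then $\Hom_\Lambda(U,V)$ is the limit of a tower of surjections with acyclic kernels $\Hom_\C(W_k,V)$. The tower splits, and a product of acyclic complexes has $H_A=0$. Hence $\Hom_\Lambda(U,V)$ is acyclic. For a weak equivalence $V\to W$, apply this to $\square\otimes V$ and to the cokernel of $V\to W\oplus(\square\otimes V)$.

Finally, $(U,D)$ is a semi-free module over $(\Lambda,D)$. So there is an Eilenberg-Moore spectral sequence from $\operatorname{Tor}^{H_D(\Lambda)}(H_D(U),H_D(V))$ to $H_D(U\otimes_\Lambda V)$, see \cite[Part III, \S4]{KM}. The part of $\operatorname{Tor}_p$ of internal degree $q$ contributes to degree $q-p$. If $V$ is nonnegative, the normalized bar complex shows that it vanishes for $q<p$.
\end{proof}

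\begin{lem}\label{truncation}
Let $B\to B'$ and $B\to B''$ be maps of algebras which induce isomorphisms on $H^k_D$ for $k\leq2n+1$. Suppose that $B'$ and $B''$ are connected and have no Bott-Chern cohomology in total degrees $>2n$. Then $B'\simeq B''$ as $B$-algebras.
\end{lem}

\begin{proof}
By assumption, $B'_{min}$ and $B''_{min}$ vanish in total degrees $>2n$. In particular, $H_D^{2n+1}(B)=0$. Decompose $B$ as in Lemma \ref{structure} and put $W=\bigoplus_{k>2n}B_k$. Then $H_D(W)=H_D^{\geq2n+2}(B)$. For degree reasons $W$ maps into $B'_{sq}$ and $B''_{sq}$, so these two maps extend to an acyclic complex $J\supseteq W$. Hence both algebra maps extend to
\[
B^{(1)}=B\otimes_{\Sym W}\Sym J.
\]
This algebra has an increasing filtration with graded pieces $B\otimes\Sym^l(J/W)$, $l\geq0$. As $H_D^k(J/W)=H_D^{k+1}(W)$, the $l$-th piece has no cohomology below degree $l(2n+1)$. For $l=1$, its cohomology in degree $2n+1$ is $H_D^{2n+1}(J/W)$, because $B$ is connected, and the connecting map embeds this in $H_D^{2n+2}(B)$. So $B\to B^{(1)}$ is an isomorphism on $H_D^k$ for $k\leq2n+1$. It is zero in higher degrees, since $W\to B^{(1)}$ factors through $J$. Now iterate. The colimit maps to $B'$ and $B''$ by weak equivalences.
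\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
By Theorem \ref{main}, $\cG_g$ is adapted and computes $\cA_\tX$. It therefore suffices to compare the blow-ups of two adapted systems $\cG_l=(R_l,Q_l,\rho_l,\gamma_l,\dots)$, $l=1,2$. Note that $r\geq m+2$, so the top Chern class vanishes.

\emph{Step 1: a common source.} By Lemma \ref{roof}, there is a map of algebras $\phi:\Lambda\to Q$ with weak equivalences $f_l$ to the maps $\rho_l$. Choose closed real representatives $c_k\in Q$ of the Chern classes, with $c_r=0$. By Lemma \ref{adjust}, we may assume that $\rho_l$ is surjective and that the distinguished elements of $\cG_l$ are the $f_l(c_k)$. We may also assume that $\phi$ is surjective. To achieve this, adjoin to $\Lambda$ symbols which map onto $Q$, and extend the $f_l$ using the surjectivity of $\rho_l$. Let $I=\ker\phi$ and $I_l=\ker\rho_l$. Then $f_l:I\to I_l$ is a weak equivalence, and $\gamma_l$ takes values in $I_l$. Let $\epsilon:U\to Q$ be as in Lemma \ref{resolution}.

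\emph{Step 2: the Gysin maps are homotopic.} Write $V^\vee$ for the bigraded dual of $V$. Extend $\int_X$ from $H_A^{n,n}(\Lambda)$ to a real functional on $\Lambda^{n,n}$ which vanishes on $\im\del+\im\delbar$. Do the same for $\int_Z$ on $Q^{m,m}$. By Serre and Poincar\'e duality, the resulting module maps $\Lambda\to\Lambda^\vee[n]$ and $Q\to Q^\vee[m]$ are weak equivalences. Dualizing exchanges $H_{BC}$ and $H_A$, so
\begin{align*}
H_{BC}^{r,r}\Hom_\Lambda(U,\Lambda)&\cong H_A^{m,m}(U)^*,\\
H_A^{r-1,r-1}\Hom_\Lambda(U,Q)&\cong H_{BC}^{m-r+1,m-r+1}(U\otimes_\Lambda Q)^*=0.
\end{align*}
The last group vanishes by Lemma \ref{structure}(i), because $U\otimes_\Lambda Q$ is nonnegative and $2(m-r+1)\leq-2$.

It follows that $H_{BC}^{r,r}\Hom_\Lambda(U,I)\to H_{BC}^{r,r}\Hom_\Lambda(U,\Lambda)$ is injective. Indeed, let $h\in\Hom_\Lambda(U,\Lambda)^{r-1,r-1}$ and suppose that $dd^ch$ takes values in $I$. Then $\phi h=\del a+\delbar b$ for some $a,b\in\Hom_\Lambda(U,Q)$. Lifting $a$ and $b$ and subtracting, we make $h$ take values in $I$ without changing $dd^ch$.

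A class in $H_{BC}^{r,r}\Hom_\Lambda(U,I)\cong H_{BC}^{r,r}\Hom_\Lambda(U,I_l)$ is thus determined by the map $H_A^{m,m}(U)\to H_A^{n,n}(\Lambda)$ it induces. Since both systems are adapted, the classes of $\gamma_1f_1\epsilon$ and $\gamma_2f_2\epsilon$ agree. So there are a closed real $\kappa\in\Hom_\Lambda(U,I)^{r,r}$ and real $h_l\in\Hom_\Lambda(U,I_l)^{r-1,r-1}$ with
\[
f_l\kappa-dd^ch_l=\gamma_lf_l\epsilon.
\]

\emph{Step 3: a Gysin system which maps to both.} Let $x$ have bidegree $(r-1,r-1)$ and put $T=\Sym_\Lambda(\square_x\otimes U)$. Extend $\phi$ to $T\to Q$ by sending $\square_x\otimes U$ to zero, and call the kernel $I_T$. The map $\square_x\to\Hom_\Lambda(U,I_l)$, $x\mapsto h_l$, extends $f_l$ to a map of algebras $T\to R_l$. The module map
\[
\lambda:U[r]\longrightarrow I_T,\qquad\lambda(p)=\kappa(p)-dd^cx\otimes p,
\]
becomes $\gamma_lf_l\epsilon$ in $R_l$. Put
\[
R_0=T\big/\big(\lambda(\ker\epsilon)+\lambda(U)I_T\big).
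\]
The denominator is an ideal since $T=\Lambda+I_T$. The map $\lambda$ induces an $R_0$-linear map $Q[r]\to R_0$, so $R_0\to Q$ and the $c_k$ form a Gysin system $\cG_0$. As $I_T$ maps to $I_l$ and $\gamma_l(Q_l)I_l=0$, we obtain maps $\cG_0\to\cG_l$ for $l=1,2$.

\emph{Step 4: its cohomology.} Ignore the differentials for a moment, and identify $\Sigma_x$ with the span of $x,\del x,\delbar x$. Then $T$ is the symmetric algebra over $\Lambda$ on $(\Sigma_x\otimes U)\oplus\lambda(U)$. Since $IU\subseteq\ker\epsilon$, the ideal above is the sum of $\lambda(\ker\epsilon)$ and the span of all words of length at least $2$ with a letter from $\lambda(U)$. Hence
\[
R_0=\Sym_\Lambda(\Sigma_x\otimes U)\oplus Q[r]
\]
as a graded module. Now filter $R_0$ by word length in $\square_x\otimes U$. The words of length at most $1$ give the complex $(\Lambda\oplus\square_x\otimes U)/\lambda(\ker\epsilon)$, and the map from $\Lambda$ to it is a weak equivalence. For $k\geq2$, the $k$-th graded piece is $\Sym^k_\Lambda(\Sigma_x\otimes U)$, a direct summand of $\Sigma_x^{\otimes k}\otimes U^{\otimes_\Lambda k}$. By Lemma \ref{resolution}, its $H_D$ vanishes below degree
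\[
k(2r-1)\geq4r-2\geq2n+2.
\]
So $\Lambda\to R_0$, and hence $R_0\to R_l$, induces isomorphisms on $H_D$ in degrees $\leq2n+1$. By \eqref{sum}, Lemma \ref{truncation} applies to the maps $\Bl(\cG_0)\to\Bl(\cG_l)$. Thus $\Bl(\cG_1)\simeq\Bl(\cG_2)$.

All equivalences are under the algebra $\Lambda$ chosen at the beginning of Step 1. If there is a single map from $\rho$ to $i^*$, we may start with $\phi=\rho$, which gives the second claim. For the last claim, the system $\cG_g$ of another pair with equivalent data is adapted to $(X,Z)$.
\end{proof}

A manifold is \textbf{strongly formal} \cite{MS} if its algebra of forms is weakly equivalent to an algebra with zero differentials. We call $i^*$ strongly formal if it is weakly equivalent to a map between two such algebras.

\begin{cor}\label{formal}
If $n\geq2m+2$ and $i^*$ is strongly formal, then $\tX$ is strongly formal. The map $i^*$ is strongly formal in each of the following cases:
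\begin{enumerate}
\item[(a)] $X=\Pro^n$ and $Z$ is strongly formal.
\item[(b)] $X$ is strongly formal with $b_1(X)=0$, and $Z$ is finite.
\item[(c)] $X$ is a torus and $Z$ is a disjoint union of translates of subtori.
\end{enumerate}
\end{cor}

\begin{proof}
If $i^*$ is strongly formal, then $H_{BC}(X)\to H_{BC}(Z)$, with $i_*$ and the Chern classes, is an adapted Gysin system. Its blow-up has zero differentials.

In case (a), choose weak equivalences $H\leftarrow Q\to\cA_Z$, where $H$ has zero differentials. After adjoining symbols, the second map is surjective. Its kernel is acyclic, so the restricted Fubini-Study form lifts to a closed real $\eta\in Q$, and $\eta^{n+1}=dd^c\zeta$ for a real $\zeta$ in the kernel. For degree reasons, $\zeta$ also maps to zero in $H$. Map $\Lambda=\C[h]\langle y\rangle/(h^{n+1}-dd^cy)$ to $Q$ by $h\mapsto\eta$, $y\mapsto\zeta$. Setting $y=0$ gives a weak equivalence from $\Lambda$ to $\C[h]/(h^{n+1})\subseteq\cA_X$. So $\Lambda\to Q$ maps by weak equivalences to $i^*$ and to $\C[h]/(h^{n+1})\to H$.

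In case (b), choose weak equivalences $H\leftarrow\Lambda\to\cA_X$, where $H$ has zero differentials. As a double complex, $\Lambda$ is the sum of $\C\cdot1$, a copy of $H^{\geq2}$, and squares. Omit the squares generated in total degree $<2$. What remains contains all elements of degree $\geq4$, so it is a weakly equivalent subalgebra. It has only one map to $\C$, and the claim follows.

In case (c), use translation invariant forms.
\end{proof}

\begin{ex}
Let $X\to T$ be the Iwasawa manifold, fibred in elliptic curves over a two-dimensional torus, and let $Z$ be a fibre. The cohomology groups of $\tX$ are computed in \cite[\S5]{St21}. The algebra $L$ of invariant forms on $X$ is generated by holomorphic $1$-forms $\varphi_1,\varphi_2,\varphi_3$ and their conjugates, with $d\varphi_1=d\varphi_2=0$ and $d\varphi_3=-\varphi_1\varphi_2$. Let $\Lambda\subseteq L$ be the invariant forms on $T$, and let $\omega\in\Lambda^{2,2}$ have integral $1$.

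For the blow-up $\widetilde T$ of $T$ at a point, Theorem \ref{stable} gives $\cA_{\widetilde T}\simeq\Lambda[t]/(t\Lambda^{>0},t^2+\omega)$ as $\Lambda$-algebras. We have $\tX=X\times_T\widetilde T$, and $\cA_{\widetilde T}\otimes_\Lambda L\to\cA_\tX$ is a weak equivalence by the Hirsch lemma for Dolbeault cohomology \cite[Lem. 18]{CFGU}. Since $L$ has a finite filtration with free quotients, $-\otimes_\Lambda L$ preserves weak equivalences. We obtain a model of dimension $68$:
\[
\cA_\tX\simeq L[t]\big/\big(t\varphi_1,\,t\varphi_2,\,t\bar\varphi_1,\,t\bar\varphi_2,\,t^2+\omega\big).
\]
\end{ex}

\section{Centres of large dimension}\label{sec:large}

Finally, we use Theorem \ref{main} to show that Theorem \ref{stable} and the first statement of Corollary \ref{formal} fail in all remaining dimensions. Let $\alpha_1,\alpha_2,\alpha_3$ be closed elements of even degree in an algebra, with $\alpha_1\alpha_2=dd^cG$ and $\alpha_2\alpha_3=dd^cG'$. Up to a constant, their ABC-Massey product \cite{AT} is the class of $\alpha_1G'-G\alpha_3$ in $H_A/(\alpha_1H_A+\alpha_3H_A)$. It is invariant under weak equivalences \cite[Prop. 4.4]{MS}, so it vanishes on strongly formal manifolds.

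\begin{thm}\label{sharp}
Let $m+2\leq n\leq2m+1$. There is an $n$-dimensional product $X$ of projective spaces with two $m$-dimensional submanifolds that have the following properties.
\begin{enumerate}
\item[(i)] Their normal bundles are trivial. Their restriction maps are strongly formal and weakly equivalent to each other, compatibly with integration.
\item[(ii)] The blow-up along the first is strongly formal. The blow-up along the second has a nonzero ABC-Massey product.
\end{enumerate}
\end{thm}

\begin{proof}
Put $a=r-1\geq1$, $k=2m+1-n\geq0$ and $X=\Pro^a\times\Pro^a\times\Pro^1\times\Pro^k$. Choose coordinate points $p_1\neq p_2$ and $p_3\neq p_4$ of $\Pro^a$. For $\lambda_1,\dots,\lambda_4\in\Pro^1$ with $\{\lambda_1,\lambda_2\}\cap\{\lambda_3,\lambda_4\}=\emptyset$, let $Z$ be the disjoint union of
\begin{align*}
Z_l&=\Pro^a\times\{p_l\}\times\{\lambda_l\}\times\Pro^k\qquad(l=1,2),\\
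Z_l&=\{p_l\}\times\Pro^a\times\{\lambda_l\}\times\Pro^k\qquad(l=3,4).
\end{align*}
The Fubini-Study forms of the factors generate subalgebras of $\cA_X$ and $\cA_{Z_l}$ which map isomorphically to cohomology. Restriction preserves them and does not depend on the $\lambda_l$. So (i) holds for any two choices of the $\lambda_l$.

For $\lambda_1=\lambda_2=0$ and $\lambda_3=\lambda_4=\infty$, the centre is torus invariant, so $\tX$ is a smooth projective toric variety. All such varieties are strongly formal \cite{PSZtoric}. For the second submanifold, choose the $\lambda_l\in\C$ such that
\[
\ell=\log\left|\frac{(\lambda_3-\lambda_2)(\lambda_4-\lambda_1)}{(\lambda_3-\lambda_1)(\lambda_4-\lambda_2)}\right|^2\neq0.
\]
We compute in $\Bl(\cG_g)$, with $c_1=\dots=c_{r-1}=0$. Let $e_l\in\cA_Z$ be the characteristic function of $Z_l$ and put $t_l=e_lt$. Then $t_l^r=-\gamma(e_l)$, and $t_lt_{l'}=0$ for $l\neq l'$. Let $\eta$ be a volume form on $\Pro^k$ with integral $1$, and put
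\[
\alpha_1=t_1^a-t_2^a,\qquad\alpha_2=t_1+t_2,\qquad\alpha_3=t_3+t_4,\qquad\alpha_4=(t_4^a-t_3^a)\eta.
\]
These satisfy
\[
\alpha_1\alpha_2=\gamma(e_2-e_1),\qquad\alpha_3\alpha_4=\gamma\big((e_3-e_4)\eta\big),\qquad\alpha_2\alpha_3=\alpha_1\alpha_4=0.
\]
The cycles $Z_1-Z_2$ and $Z_3-Z_4$ are homologous to zero and $X$ is K\"ahler. By Theorem \ref{main}(i), the first two products are $dd^c$-exact. So the Massey product of $\alpha_1,\alpha_2,\alpha_3$ is defined, and multiplication by $\alpha_4$ kills $\alpha_1H_A+\alpha_3H_A$. As $R$ is a direct summand of $\Bl(\cG_g)$, it suffices to find $G\in R$ with $dd^cG=\alpha_1\alpha_2$ such that the class of $G\alpha_3\alpha_4$ in $H_A^{n,n}(R)$ has nonzero integral.

Let $\chi$ be a real smooth function on $X$ equal to $1,-1,0,0$ near $Z_1,Z_2,Z_3,Z_4$. Then $dd^c(\chi\widehat g)=\tau'+\gamma(e_2-e_1)$, where $\tau'$ is a smooth form in the class of $Z_1-Z_2$. Write $\tau'=dd^c\psi$ with $\psi\in\cA_X$, and put $G=\chi\widehat g-\psi$. Since $\rho(G)=-i^*\psi$, Theorem \ref{main}(i) gives
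\[
\int_XG\alpha_3\alpha_4=\int_{Z_3}(-\psi)\eta-\int_{Z_4}(-\psi)\eta.
\]
The current $\Gamma=[\chi g]-\psi$ satisfies $dd^c\Gamma=\delta_{Z_2}-\delta_{Z_1}$. It is smooth outside $Z_1\cup Z_2$ and equals $-\psi$ near $Z_3\cup Z_4$. Push $\Gamma\wedge\eta$ forward to the product $\Pro^a\times\Pro^1$ of the first and third factors. The result is a distribution $f$ with $dd^cf=\delta_{\{\lambda=\lambda_2\}}-\delta_{\{\lambda=\lambda_1\}}$. Hence
\[
f=\log\left|\frac{\lambda-\lambda_2}{\lambda-\lambda_1}\right|^2+\text{const}.
\]
As $Z_3$ and $Z_4$ are fibres of this projection, the integral equals $f(p_3,\lambda_3)-f(p_4,\lambda_4)=\ell\neq0$.
\end{proof}

\begin{rem}
The admissible $\lambda_l$ form a connected set, so the two blow-ups are diffeomorphic. The information carried by the Green form is therefore invisible to rational homotopy theory in these examples. Their centres have four components. We do not determine how far the bound $n\geq2m+2$ can be relaxed under connectivity assumptions on the pair $(X,Z)$.
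\end{rem}

\begin{thebibliography}{99}

\bibitem{ASTT} D. Angella, T. Suwa, N. Tardini and A. Tomassini. Note on Dolbeault cohomology and Hodge structures up to bimeromorphisms. arXiv:1712.08889.

\bibitem{AT} D. Angella and A. Tomassini. On Bott-Chern cohomology and formality. \emph{J. Geom. Phys.} 93 (2015), 52--61.

\bibitem{BC} R. Bott and S. S. Chern. Hermitian vector bundles and the equidistribution of the zeroes of their holomorphic sections. \emph{Acta Math.} 114 (1965), 71--112.

\bibitem{Bu} J. I. Burgos. A $C^\infty$ logarithmic Dolbeault complex. \emph{Compositio Math.} 92 (1994), 61--86.

\bibitem{CFGU} L. A. Cordero, M. Fern\'andez, A. Gray and L. Ugarte. Compact nilmanifolds with nilpotent complex structures: Dolbeault cohomology. \emph{Trans. Amer. Math. Soc.} 352 (2000), 5405--5433.

\bibitem{GS} H. Gillet and C. Soul\'e. Arithmetic intersection theory. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 72 (1990), 93--174.

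\bibitem{GN} F. Guill\'en and V. Navarro Aznar. Un crit\`ere d'extension des foncteurs d\'efinis sur les sch\'emas lisses. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 95 (2002), 1--91.

\bibitem{HP} M. Harris and D. H. Phong. Cohomologie de Dolbeault \`a croissance logarithmique \`a l'infini. \emph{C. R. Acad. Sci. Paris S\'er. I} 302 (1986), 307--310.

\bibitem{Keel} S. Keel. Intersection theory of moduli space of stable $n$-pointed curves of genus zero. \emph{Trans. Amer. Math. Soc.} 330 (1992), 545--574.

\bibitem{KM} I. Kriz and J. P. May. \emph{Operads, algebras, modules and motives}. Ast\'erisque 233 (1995).

\bibitem{LS} P. Lambrechts and D. Stanley. The rational homotopy type of a blow-up in the stable case. \emph{Geom. Topol.} 12 (2008). arXiv:0706.1363.

\bibitem{LR} W. Liu and S. Rao. Bimeromorphic invariance of $\partial\bar\partial$-property and blow-up formulae I: counterexamples and derived category approach. arXiv:2609.23469.

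\bibitem{MMS} L. Mart\'in-Merch\'an and J. Stelzig. Holomorphic linking numbers, ABC Massey products, and Calabi-Yau 3-folds. Preprint.

\bibitem{MengLH} L. Meng. Leray-Hirsch theorem and blow-up formula for Dolbeault cohomology. \emph{Ann. Mat. Pura Appl.} 199 (2020).

\bibitem{Meng} L. Meng. Blow-up formulae for twisted cohomologies with supports. arXiv:2010.03102.

\bibitem{MS} A. Milivojevi\'c and J. Stelzig. Bigraded notions of formality and Aeppli-Bott-Chern-Massey products. \emph{Comm. Anal. Geom.} 32 (2024), 2901--2933.

\bibitem{PSZ} G. Placini, J. Stelzig and L. Zoller. Nontrivial Massey products on compact K\"ahler manifolds. arXiv:2404.09867.

\bibitem{PSZtoric} G. Placini, J. Stelzig and L. Zoller. Strong formality of toric and homogeneous compact K\"ahler manifolds. Preprint.

\bibitem{RYY} S. Rao, S. Yang and X. Yang. Dolbeault cohomologies of blowing up complex manifolds. \emph{J. Math. Pures Appl.} 130 (2019). arXiv:1712.06749.

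\bibitem{St21} J. Stelzig. The double complex of a blow-up. \emph{Int. Math. Res. Not.} (2021). arXiv:1808.02882.

\bibitem{Str} J. Stelzig. On the structure of double complexes. \emph{J. London Math. Soc.} 104 (2021). arXiv:1812.00865.

\bibitem{PHT} J. Stelzig. Pluripotential homotopy theory. \emph{Adv. Math.} 460 (2025). arXiv:2302.08919.

\bibitem{WYY} X. Wu, S. Yang and X. Yang. Refined Chern characteristic classes of blow-ups. arXiv:2408.03210.

\bibitem{YY} S. Yang and X. Yang. Bott-Chern blow-up formula and bimeromorphic invariance of the $\partial\bar\partial$-Lemma for threefolds. arXiv:1712.08901.

\end{thebibliography}
\end{document}
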